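\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\prec_\rho}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Renormalized homogenization of SPDEs]{Renormalized homogenization of stochastic partial differential equations with dynamical boundary conditions and gradient nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nonlinear stochastic heat equation is studied in a periodically perforated domain, with a noisy dynamical condition on the boundaries of the holes. Wang and Duan homogenized this system for nonlinearities that are at most linear in the gradient. Here the dependence on the gradient is nonlinear, with any subquadratic growth, and a quadratic form in the gradient may be added.

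The boundary noise is shown to create a drift which in general diverges as the period $\e$ tends to zero, like $\log(1/\e)$ for the nonlinearity $|\nabla u|$ and like $\e^{1-q}$ for $|\nabla u|^q$, $1<q\le2$. Once an explicit counterterm is subtracted, the solutions converge almost surely and uniformly in space and time. The effective nonlinearity is a Gaussian average determined by a stochastic cell problem. For Lipschitz nonlinearities, a necessary and sufficient condition is given for the solutions to stay bounded without a counterterm.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In a porous or composite material, random exchange through a large internal surface can be as important as random forcing in the bulk. Such an exchange changes the local mean of the state. It also roughens the state near the surface, and this second effect matters as soon as the reaction rate depends on the gradient, as it does in viscous Hamilton--Jacobi and Kardar--Parisi--Zhang equations.

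Wang and Duan \cite{WD} proposed the following model, on a domain $D_\e$ obtained from $D$ by removing an $\e$-periodic array $S_\e$ of holes of size $\e$:
\begin{align*}
du_\e&=\big[\Delta u_\e+f(t,x,u_\e,\nabla u_\e)\big]dt+g_1dW_1&&\text{in }D_\e,\\
\e^2du_\e&=\big[-\p_\nu u_\e-\e bu_\e\big]dt+\e g_2dW_2&&\text{on }\p S_\e .
\end{align*}
Their main theorem states that, for $f=f(t,x)$, the solutions converge in distribution to the solution of an equation on $D$ in which $W_2$ acts as a bulk force. They extend it to some nonlinearities $f(t,x,u)$ and to $f=h(t,x,u)\cdot\nabla u$.

Our goal is to homogenize this model when $f$ is nonlinear in $\nabla u$. The answer has a different form. Let $\sigma(t,x)$ be the intensity of the boundary noise, $Y^*$ the perforated cell and $P(y)$ the classical corrector matrix. We construct centered Gaussian vectors $G_\e(y)\to G(y)$, $y\in Y^*$, and show that one has to subtract from $f$ the counterterm
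\begin{equation}\label{ce}
c_\e(t,x,r)=\fint_{Y^*}\E\big[f(t,x,r,\sigma G_\e(y))-f(t,x,r,0)\big]dy .
\end{equation}
If $f$ grows subquadratically in the gradient, the solutions then converge almost surely and uniformly. The effective nonlinearity is
\begin{equation}\label{fbar}
\bar f(t,x,r,\xi)=f(t,x,r,0)+\fint_{Y^*}\E\big[f(t,x,r,P\xi+\sigma G)-f(t,x,r,\sigma G)\big]dy;
\end{equation}
see Theorem \ref{main}. At quadratic growth a further cell problem appears (Theorem \ref{quad}). The counterterm is really needed: for $f=|\nabla u|$ the solutions of the original model tend to $+\infty$. Theorem \ref{lip} decides exactly which Lipschitz nonlinearities give bounded solutions without it.

The source of these effects is a boundary layer. At distance $\e s$ from a hole, the gradient of $u_\e$ fluctuates with a size of about $\sigma/(\e+s)$. Hence the Dirichlet energy is not bounded as $\e\to0$, even when $f=0$. In particular, the uniform $H^1$ estimate stated in \cite[Section 3]{WD} fails when $\sigma\not\equiv0$ (Remark \ref{energy}), and two-scale compactness of the gradients is not available. We use no result from \cite{WD}. Theorem \ref{rough} recovers its linear theorem for rough data, with convergence in probability and with some coefficients corrected.

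Our approach is a pathwise version of the perturbed test function method of Evans \cite{Ev}. We build sub- and supersolutions which carry exactly the same noise as $u_\e$. The main tools are a gradient estimate for the dynamical cell problem that is uniform in $\e$, and a concentration estimate for functionals of the boundary layer. For fixed $\e$, quadratic growth is handled by the exponential test functions of Boccardo, Murat and Puel \cite{BMP} and by a change of unknown in the spirit of Barles and Murat \cite{BM}.

Stochastic equations in perforated domains with noise in the bulk were homogenized in \cite{WCD}. The analysis of \cite{WD} has been carried over to wave equations \cite{CDZ}, to the Stokes system \cite{BEM} and to the Navier--Stokes system \cite{BMa}. In those works the boundary noise survives as an additional random term. Fast diffusion with boundary noise in a fixed domain is studied in \cite{CF,MB}. The closest mechanism to ours is that of Mohammed and Bl\"omker \cite{MB}, where averaging a polynomial in $u$ over fast Gaussian modes produces new, finite, reaction terms. Boundary renormalizations caused by rough noise in the bulk are found in \cite{GH,HP}. Large deterministic fluxes on the holes, which resemble the mean flux arising in our quadratic case, are treated in \cite{PR}. We know of no earlier homogenization result for the present model that is nonlinear in the gradient.

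We consider only additive noise, and the main theorems assume that it is spatially smooth. Superquadratic growth is not treated, nor is exactly quadratic growth other than that of a quadratic form.

The setting is described in \S\ref{s2}, and \S\ref{s3} deals with the microscopic model for fixed $\e$. The cell problem is analyzed in \S\ref{s4}. The effective equation for subquadratic nonlinearities is derived in \S\ref{s5}. The last section treats quadratic terms, the model without counterterm, and rough data.

\section{Problem formulation}\label{s2}

Let $D\subset\R^n$, $n\ge2$, be a smooth bounded domain and let $Y=\prod_i[0,l_i)$. Let $S\neq\emptyset$ be a smooth open set whose closure lies in the interior of $Y$, and assume that $Y^*=Y\setminus\overline S$ is connected. We view $Y^*$ as a subset of the torus, so that its boundary is $\p S$. Let $S_\e$ be the union of those $\e Y$-periodic translates of $\e S$ whose closure lies in $D$, and put $D_\e=D\setminus\overline{S_\e}$. The normal $\nu$ points into the holes. Set
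\[
\vartheta=\frac{|Y^*|}{|Y|},\qquad \lambda=\frac{|\p S|}{|Y|},\qquad \ell=\frac\lambda\vartheta,\qquad \ell_\e=\frac{|\p S|}{|Y^*|+\e|\p S|}.
\]

Let $W_1,W_2$ be independent Wiener processes in $L^2(D)$ with covariances $Q_1,Q_2$, and let $g_1(t),g_2(t)$ be deterministic operators. With an orthonormal basis $(e_j)$ and independent Brownian motions $\beta_{ij}$ we write
\[
M_i(t)=\int_0^tg_i\,dW_i=\sum_j\int_0^tg_{ij}\,d\beta_{ij},\qquad g_{ij}=g_iQ_i^{1/2}e_j .
\]
Put $\sigma_i=(\sum_jg_{ij}^2)^{1/2}$ and $\sigma=\sigma_2$. For $b\in\R$ and $t\in[0,T]$ we study
\begin{equation}\label{micro}
\begin{aligned}
du_\e&=\big[\Delta u_\e+f(t,x,u_\e,\nabla u_\e)-a_\e(t,x,u_\e)\big]dt+dM_1&&\text{in }D_\e,\\
\e^2du_\e&=\big[-\p_\nu u_\e-\e bu_\e\big]dt+\e\,dM_2&&\text{on }\p S_\e,
\end{aligned}
\end{equation}
with $u_\e=0$ on $\p D$ and $u_\e(0)=u_0$ on $\overline{D_\e}$. The counterterm $a_\e(t,x,r)$ is continuous, and locally Lipschitz in $r$ uniformly in $(t,x)$. The model of \cite{WD} is the case $a_\e=0$. We assume the following.

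\begin{itemize}
\item[(H1)] The maps $t\mapsto(g_{ij}(t))_j$ are Lipschitz from $[0,T]$ to $\ell^2(H^s(D))$ for some $s>n/2+3$, and $u_0\in W_0^{1,p_0}(D)$ for some finite $p_0>2n$.
\item[(H2)] There is $q\in[1,2)$ such that, for $z=(t,x,r)$ and $z'$ in any bounded subset of $[0,T]\times\R^n\times\R$ and for $|\xi-\xi'|\le1$,
\begin{gather*}
|f(z,\xi)-f(z',\xi')|\le C(1+|\xi|)^q|z-z'|+C(1+|\xi|)^{q-1}|\xi-\xi'|,\\
\big|\p_r[f(z,\xi)-f(z,\xi')]\big|\le C(1+|\xi|)^{q-1}\quad\text{for a.e. }r .
\end{gather*}
\end{itemize}
Hypothesis (H2) holds for every globally Lipschitz $f$. It also holds for $h(z)$, $h(z)\cdot\xi$ and $h(z)|\xi|^q$ with $h$ locally Lipschitz, and for sums of such functions. It does not restrict the growth in $r$.

Extend the $g_{ij}$ to $\R^n$ by a bounded extension operator. For $t<0$ give all coefficients their values at $t=0$. Extend $M_i$ to $[-2,0]$ with two-sided Brownian motions, and as a constant to $t<-2$. By Kolmogorov's criterion, the norm of $M_i$ in $C^\alpha([-2,T];C^3_b(\R^n))$ has finite moments of all orders for each $\alpha<1/2$.

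Throughout, $\e$ runs through a fixed sequence $\e_j\to0$ with $\sum_j\e_j^a<\infty$ for some $a>0$, for instance $\e_j=1/j$. Every null sequence has such a subsequence. Hence almost sure convergence along all these sequences implies convergence in probability as $\e\to0$.

Fix a smooth function $\rho:\overline{Y^*}\to[0,1]$ which is positive in $Y^*$ and equals $\operatorname{dist}(\cdot,\p S)$ near $\p S$. Put
\[
m(y)=(\e+\rho(y))^{-1}.
\]
We write $X\prec Z$ if for every $\kappa>0$ there is an almost surely finite $C_\kappa$ with $|X|\le C_\kappa\e^{-\kappa}Z$. The constant is independent of $\e$ and of the variables $t,x,y$, where $x$ ranges over a fixed ball containing $\overline D$. We write $X\pr Z$ if the same holds with $(\e\rho)^{-\kappa}$ in place of $\e^{-\kappa}$. Note that $m\ge1/2$ and $m^q\le\e^{1-q}m$, and that
\begin{equation}\label{rule}
X\pr m\quad\Longrightarrow\quad X\prec\e^{-\kappa}\rho^{\kappa-1}\ \ (0<\kappa<1),\qquad\int_{Y^*}|X|\prec1 .
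\end{equation}

\section{Basic properties of the microscopic model}\label{s3}

In this section $\e$ is fixed. Let $V$ be the space of functions in $H^1(D_\e)$ that vanish on $\p D$. Let $\mu^\e$ be Lebesgue measure on $D_\e$ plus $\e^2$ times surface measure on $\p S_\e$. The linear problem, with $f=a_\e=0$, almost surely has a solution in $L^2(0,T;V)\cap C([0,T];L^2(\mu^\e))$; see \cite{PZ}. We fix such a sample path.

Consider a continuous nonlinearity $F(t,x,r,\xi)$, locally Lipschitz in $(r,\xi)$, such that for every $R$ and $|r|\le R$,
\begin{equation}\label{natural}
|F|+|\p_rF|\le\Lambda_R|\xi|^2+C_R,\qquad|\p_\xi F|\le\Lambda_R|\xi|+C_R .
\end{equation}
In a pair, the first entry refers to the bulk and the second to the boundary of the holes. Put
\[
\cL w=\big(\p_tw-\Delta w,\ \e\p_tw+\e^{-1}\p_\nu w+bw\big).
\]
Let $\Phi\in L^2(0,T;H^1(D_\e))\cap C([0,T];L^2(\mu^\e))$ be bounded. Its \emph{residual} is the pair $(R_0,R_1)=\cL\Phi-(\dot M_1+F(t,x,\Phi,\nabla\Phi),\dot M_2)$, provided that this is a pair of integrable functions. Precisely, we require for $w\in V\cap L^\infty$ that
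\begin{multline*}
\frac d{dt}\Big[\int_{D_\e}(\Phi-M_1)w+\e\int_{\p S_\e}(\e\Phi-M_2)w\Big]+\int_{D_\e}\nabla\Phi\cdot\nabla w+\e b\int_{\p S_\e}\Phi w\\
=\int_{D_\e}(F+R_0)w+\e\int_{\p S_\e}R_1w .
\end{multline*}
We call $\Phi$ a supersolution if $R_0,R_1\ge0$ and a subsolution if $R_0,R_1\le0$. A \emph{solution} is such a bounded function with zero residual and with the prescribed initial and Dirichlet data. If $F$ is globally Lipschitz in $(r,\xi)$, it coincides with the usual variational solution.

Let $H=C\operatorname{dist}(x,S_\e)^{-a}\ge1$ with $0<a<1$. The trace inequality on surfaces parallel to $\p S_\e$ gives, for every $\delta>0$,
\begin{equation}\label{form}
\int_{D_\e}Hw^2+\int_{\p S_\e}w^2\le\delta\|\nabla w\|_2^2+C_\delta\|w\|_2^2 .
\end{equation}

\begin{theorem}\label{wp}{\rm(\textbf{Well-posedness between barriers})}
Let $\Phi^-$ be a subsolution and $\Phi^+$ a supersolution with $|\Phi^\pm|\le R$. Assume that $\Phi^-\le0\le\Phi^+$ on $\p D$, that $\Phi^-(0)\le u_0\le\Phi^+(0)$, and that
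\begin{equation}\label{reg}
|\nabla\Phi^\pm|^2+|R_0^\pm|\le H,\qquad R_1^\pm\in L^\infty .
\end{equation}
Then a solution exists, and every solution lies between $\Phi^-$ and $\Phi^+$. The solution is unique if $\|\Phi^+-\Phi^-\|_\infty\le\delta_0$, where $\delta_0>0$ depends only on $\Lambda_R$.
\end{theorem}

\begin{proof}
The noise cancels in the difference of any two of the functions involved. The time derivative of such a difference lies in $L^2(0,T;V')+L^1$, so Steklov averaging justifies the chain rule below.

\emph{Comparison.} Let $u$ be a solution or $u=\Phi^-$, and put $e=u-\Phi^+$. By \eqref{natural} and \eqref{reg},
\[
|F(u,\nabla u)-F(\Phi^+,\nabla\Phi^+)|\le C\big(H|e|+H^{1/2}|\nabla e|+|\nabla e|^2\big).
\]
Test the inequality for $e$ with $\sinh(ke_+)$, where $k\ge2C$. The last term is absorbed by $k\cosh(ke_+)|\nabla e_+|^2$. The other two terms and the term with $b$ are controlled by \eqref{form}, since $e$ is bounded. Gronwall's lemma gives $e_+=0$. The lower bound is proved in the same way.

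\emph{Existence.} Let $F_j$ be obtained from $F$ by projecting $r$ onto $[-R,R]$ and $\xi$ onto the ball of radius $j+H^{1/2}$. Then $|F_j|+|\p_rF_j|+|\p_\xi F_j|^2\le C_jH$. Subtract the linear solution. By \eqref{form}, the remaining problem is governed by a Lipschitz operator $V\to V'$ which is strongly monotone up to a multiple of the identity. It therefore has a variational solution \cite{Li}, and we obtain a function $u_j$. The functions $\Phi^\pm$ are still barriers for $F_j$. Testing with $(u_j-\Phi^+)_+$ and $(\Phi^--u_j)_+$ gives $\Phi^-\le u_j\le\Phi^+$.

Now $|F_j(u_j,\nabla u_j)|\le C(1+|\nabla u_j|^2)$ uniformly in $j$. Testing the equation for $u_j-u_1$ with $\sinh(k(u_j-u_1))$ bounds $u_j$ in $L^2(0,T;V)$. By Simon's compactness theorem \cite{Si}, a subsequence converges to some $u$ almost everywhere. We may also assume that $|\nabla u_j|\rightharpoonup\Upsilon$ in $L^2$. Use
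\[
|\nabla u_i|^2+|\nabla u_j|^2\le|\nabla(u_i-u_j)|^2+2|\nabla u_i||\nabla u_j|
\]
and test with $\sinh(k(u_i-u_j))$. This gives
\[
\sup_t\|u_i-u_j\|^2_{L^2(\mu^\e)}+\iint|\nabla(u_i-u_j)|^2\le C\iint(1+|\nabla u_i||\nabla u_j|)\,|u_i-u_j| .
\]
As $j\to\infty$ the right side tends to $C\iint(1+|\nabla u_i|\Upsilon)|u_i-u|$, which tends to zero as $i\to\infty$. The convergence is thus strong, and $u$ is a solution.

\emph{Uniqueness.} Let $\delta_0=k^{-2}$ with $k\ge2$, and write $u-\Phi^+=k^{-1}\sin kv$ with $|kv|<\pi/2$. Then $k|\sin kv|\le1$, and $\p_tv-\Delta v=\tilde F(v,\nabla v)$ with
\begin{multline*}
\tilde F(v,\xi)=-k\tan(kv)|\xi|^2\\
+\frac{F(\Phi^++k^{-1}\sin kv,\nabla\Phi^++\xi\cos kv)-F(\Phi^+,\nabla\Phi^+)-R_0^+}{\cos kv}.
\end{multline*}
Differentiation gives $\p_v\tilde F+\frac12|\p_\xi\tilde F|^2\le(C_0-k^2)|\xi|^2+CH$, where $C_0$ depends only on $\Lambda_R$. Take $k^2\ge C_0$. For two solutions and $w=v_1-v_2$ we get
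\[
\big[\tilde F(v_1,\nabla v_1)-\tilde F(v_2,\nabla v_2)\big]w\le\tfrac12|\nabla w|^2+CHw^2 .
\]
On $\p S_\e$, the quantity $\e\p_tv+\e^{-1}\p_\nu v$ is a Lipschitz function of $v$. Testing with $w$ and using \eqref{form} yields $w=0$.
\end{proof}

\begin{remark}\label{energy}
Let $f=a_\e=0$. In It\^o's formula for $\|u_\e(t)\|^2_{L^2(\mu^\e)}$, the boundary noise contributes $\int_0^t\int_{\p S_\e}\sigma^2\sim\lambda\e^{-1}\int_0^t\int_D\sigma^2$. Integrate the formula in $t$ and use the scaled trace inequality
\begin{equation}\label{trace}
\e\|w\|^2_{L^2(\p S_\e)}\le C\big(\|w\|^2_{L^2(D_\e)}+\e^2\|\nabla w\|^2_{L^2(D_\e)}\big),\qquad w\in V .
\end{equation}
It follows that $\E\int_0^T\|u_\e\|^2_{H^1(D_\e)}dt\ge c/\e$ for small $\e$ whenever $\sigma\not\equiv0$.
\end{remark}

\section{The stochastic cell problem and some preliminary results}\label{s4}

Let $\mu_\e$ be Lebesgue measure on $Y^*$ plus $\e$ times surface measure on $\p S$. The form $\int_{Y^*}|\nabla w|^2$ with domain $H^1(Y^*)$ generates a symmetric Markov semigroup $T_\e(\tau)$ on $L^2(\mu_\e)$. By the Poincar\'e and trace inequalities, its spectral gap is bounded below uniformly in $\e\le1$. For a pair $F=(F_0,F_1)$ of functions on $Y^*$ and $\p S$, set
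\[
\langle F\rangle=\frac{\int_{Y^*}F_0+\int_{\p S}F_1}{|Y^*|+\e|\p S|},\qquad\|F\|_\kappa=\sup\rho^{1-\kappa}|F_0|+\sup|F_1| .
\]
Suppose that $F$ depends on time and vanishes before some instant. With $\tau=t/\e^2$, let $w=\cS F$ be the solution of
\begin{equation}\label{cell}
(\p_\tau w-\Delta_yw,\ \e\p_\tau w+\p_\nu w)=F-\langle F\rangle(1,\e)
\end{equation}
which vanishes before that instant. Its $\mu_\e$-mean is zero.

\begin{lemma}\label{solver}
Let $0<\kappa\le1/2$, and assume that $F_0\in L^p$ on bounded time intervals for every $p<\infty$. Then, with constants independent of $\e$,
\begin{equation}\label{S}
|\cS F(t)|+\rho^\kappa|\nabla_y\cS F(t)|\le C_\kappa\sup_{s\le t}e^{-c(t-s)/\e^2}\|F(s)\|_\kappa .
\end{equation}
If $w$ is bounded and has zero $\mu_\e$-mean, then
\begin{equation}\label{decay}
|T_\e(\tau)w|+\rho^\kappa|\nabla T_\e(\tau)w|\le C_\kappa e^{-c\tau}\|w\|_\infty,\qquad\tau\ge1 .
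\end{equation}
\end{lemma}

\begin{proof}
First let $w$ solve $(\p_\tau w-\Delta w,\e\p_\tau w+\p_\nu w)=F$ for $0<\tau<3$, with $w(0)=0$ and $\|F\|_\kappa\le1$. We claim that
\begin{equation}\label{local}
|w|+\rho^\kappa|\nabla w|\le C_\kappa .
\end{equation}
Let $w_D$ solve the same bulk equation with zero Dirichlet and initial data. Note that
\begin{equation}\label{rhok}
\Delta\rho^{1+\kappa}\ge c_\kappa\rho^{\kappa-1}-C_\kappa .
\end{equation}
Hence a combination of $-\rho^{1+\kappa}$ and the torsion function of $Y^*$ is a barrier, and $|w_D|\le C\rho$. Interior estimates on cylinders of radius comparable to $\rho$ then give $|\nabla w_D|\le C$.

The remainder $v=w-w_D$ is caloric and satisfies $\e\p_\tau v+\p_\nu v=F_1-\p_\nu w_D=:F_2$, with $F_2$ bounded. Equivalently, $v$ is the convolution of $T_\e$ with the source $\e^{-1}F_2\mathbf 1_{\p S}$. By Lamberton's theorem \cite{La}, a symmetric Markov semigroup has maximal regularity in $L^p$ for $1<p<\infty$: the space-time $L^p$ norm of $\p_\tau v$ is at most $C_p$ times that of the source. The constant does not depend on the semigroup, as one sees by taking direct sums. Keeping only the boundary part of $\mu_\e$, we obtain
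\[
\|\e\p_\tau v\|_{L^p((0,3)\times\p S)}\le C_p\|F_2\|_{L^p((0,3)\times\p S)} .
\]
So $v$ solves a Neumann problem whose flux is bounded in $L^p$ uniformly in $\e$. The Neumann heat kernel $\mathsf p$ of $Y^*$ satisfies $|\nabla_y^j\mathsf p(\tau,y,y')|\le C\tau^{-(n+j)/2}e^{-c|y-y'|^2/\tau}$ for $j=0,1$ and $\tau\le3$; see \cite{GM}. For $p>n+1$, H\"older's inequality gives $|v|\le C_p$ and $|\nabla v|\le C_p\rho^{-(n+1)/p}$. This proves \eqref{local}.

Apply \eqref{local} to $T_\e(\tau)w$ multiplied by a cutoff in time. We get $\rho^\kappa|\nabla T_\e(1)w|\le C_\kappa\|w\|_\infty$, so $T_\e(\tau)w$ is bounded in $C^{1/2}$ for $\tau\ge1$. Interpolation with the exponential decay in $L^2$ gives exponential decay in $L^\infty$. One more application of the gradient bound gives \eqref{decay}. For \eqref{S}, split $F$ into pieces supported in unit intervals of $\tau$, use $|\langle F\rangle|\le C_\kappa\|F\|_\kappa$, and sum \eqref{local} and \eqref{decay}.
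\end{proof}

Call a function of $t$ \emph{slow} if its $C^\alpha$ norm is $\prec1$ for every $\alpha<1/2$. Suppose that $F_0\pr m$ and $F_1\prec1$, and let $\theta$ be slow. By \eqref{rule} and \eqref{S},
\begin{equation}\label{freeze}
\begin{gathered}
\cS F\prec1,\qquad\nabla_y\cS F\pr1,\\
\cS(\theta F)-\theta\cS F\prec\e,\qquad\nabla_y\big(\cS(\theta F)-\theta\cS F\big)\pr\e .
\end{gathered}
\end{equation}

Next we study the response to a boundary impulse, and its analogue for $\e=0$:
\[
k_\e(\tau)=T_\e(\tau)\big(\e^{-1}\mathbf 1_{\p S}-\ell_\e\big),\qquad k(\tau,y)=\int_{\p S}\mathsf p(\tau,y,\cdot)-\ell .
\]
For a bounded function $\theta$ of time, $\cS(0,\theta)(t)=\int_0^\infty k_\e(\tau)\theta(t-\e^2\tau)d\tau$. By \eqref{S} and duality,
\begin{equation}\label{L1}
\int_0^\infty|\nabla k_\e(\tau,y)|\,d\tau\le C_\kappa\rho(y)^{-\kappa}.
\end{equation}
With an auxiliary Brownian motion $\beta_0$, define
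\begin{equation}\label{G}
G_\e(y)=\int_0^\infty\nabla k_\e(\tau,y)\,d\beta_0(\tau),\qquad G(y)=\int_0^\infty\nabla k(\tau,y)\,d\beta_0(\tau).
\end{equation}
Let $\Sigma_\e(y)$ be the covariance matrix of $G_\e(y)$.

Near $\p S$ the kernel $k_\e$ has an explicit profile. For $s\ge0$ put
\[
\Gamma(\tau,s)=\frac{e^{-s^2/4\tau}}{\sqrt{\pi\tau}},\qquad K(\tau,s)=\int_0^\infty e^{-a}\,\Gamma(\tau,s+\e a)\,da .
\]
Then $K_\tau=K_{ss}$ and $K-\e K_s=\Gamma$, so $\e K_\tau-K_s=0$ at $s=0$. As $\tau\to0$, we have $K(\tau,0)\to1/\e$ and $K(\tau,\cdot)\to0$ in $L^2$. The Gaussian bounds for $\Gamma$ give
\begin{equation}\label{K}
|\p_s^jK|\le C_j\tau^{-j/2}(\e+\sqrt\tau)^{-1}e^{-s^2/8\tau}.
\end{equation}
By scaling, $\|K_s(\cdot,s)\|_{L^2(0,\infty)}=\e^{-1}\varsigma(s/\e)$ for a fixed function $\varsigma$. It satisfies
\begin{equation}\label{vs}
\varsigma(z)\le\frac1{\sqrt\pi z},\qquad\varsigma(z)=\frac1{\sqrt\pi z}+O(z^{-2}),\qquad\int_0^\infty\varsigma^2=\frac12 .
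\end{equation}
The first two relations follow from $\|\Gamma_s(\cdot,s)\|_2=1/(\sqrt\pi s)$ and $\|\Gamma_{ss}(\cdot,s)\|_2=C/s^2$. The third is the energy identity for $K$ with $\e=1$.

Let $\eta(\tau)$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\bar k(\tau)$ be the $\mu_\e$-mean of $\eta K(\tau,\rho)$. Inserting $\eta K(\tau,\rho)$ in the left side of \eqref{cell} produces the pair
\[
E=\Big(\eta'K+\eta\big[(1-|\nabla\rho|^2)K_{ss}-K_s\Delta\rho\big],\ \e\eta'K(\tau,0)\Big).
\]
Therefore
\begin{equation}\label{split}
k_\e=\eta K(\tau,\rho)-\bar k-\cS E,\qquad\bar k'=\langle E\rangle .
\end{equation}

\begin{lemma}\label{Gl}
There are standard normal variables $\cN_y$ such that
\begin{equation}\label{profile}
G_\e=\e^{-1}\varsigma(\rho/\e)\,\cN_y\nabla\rho+G_\e',\qquad\int_{Y^*}\E|G'_\e|^2\le C .
\end{equation}
Moreover $G_\e(y)\to G(y)$ in mean square for every $y\in Y^*$.
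\end{lemma}

\begin{proof}
The factor $1-|\nabla\rho|^2$ vanishes near $\p S$. By \eqref{K}, the source $(E_0,E_1/\e)$ therefore has norm at most $C\tau^{-3/4}$ in $L^2(\mu_\e)$, and it vanishes for $\tau\ge2$. The energy inequality bounds $\cS E$ in $L^2(d\tau;H^1(Y^*))$ and gives $\|\cS E\|_{L^2}\le Ce^{-c\tau}$. Since also $|(1-\eta)K_s|\le C/(1+\tau)$, formula \eqref{split} yields \eqref{profile}.

As $\e\to0$, $E_0$ converges in $L^1(d\tau;L^2)$ and $E_1\to0$. Passing to the limit in the weak form of \eqref{cell}, we see that $k_\e$ converges weakly to the solution of the Neumann problem whose initial value is the surface measure of $\p S$ minus $\ell$. This solution is $k$. Extended by $-\ell_\e$ to $\tau<0$, the function $k_\e$ is caloric in $Y^*$. Interior estimates and the uniform exponential decay then give $\nabla k_\e(\cdot,y)\to\nabla k(\cdot,y)$ in $L^2(0,\infty)$.
\end{proof}

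We now introduce the stochastic corrector. Put $N=M_2-\e M_1$, and for a kernel $\theta(\tau)$ write
\[
[\theta](t,x)=\frac1\e\int_{-2}^t\theta\Big(\frac{t-s}{\e^2}\Big)dN(s,x).
\]
Define $\zeta(t,x,y)=[k_\e(\cdot,y)](t,x)$. Thus $\zeta=\e\,\cS(0,\dot N)$ in the weak sense, with $x$ as a parameter.

\begin{lemma}\label{zeta}
For $|a|\le3$, and with constants having finite moments of all orders,
\begin{equation}\label{zb}
\p_x^a\zeta\prec1,\qquad\p_x^a\nabla_y\zeta\pr m .
\end{equation}
Also $\Sigma_\e\pr m^2$, and for $t\ge-1$ and $|a|\le2$,
\begin{equation}\label{cov}
\p_x^a\big(\E\,\nabla_y\zeta\otimes\nabla_y\zeta-\sigma^2\Sigma_\e\big)\pr\e^2m^2 .
\end{equation}
For such $t$, the vectors $\nabla_y\zeta(t,x,y)$ and $\sigma(t,x)G_\e(y)$ can be coupled with $L^2$ distance $\pr\e m$.
\end{lemma}

\begin{proof}
For $\theta$ supported in $[0,2]$ and $\alpha<1/2$, integration by parts gives
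\begin{align*}
|[\theta](t)|&=\frac1\e\Big|\int_0^2\theta'(\tau)\big(N(t)-N(t-\e^2\tau)\big)d\tau\Big|\\
&\le\e^{2\alpha-1}\|N\|_{C^\alpha}\int_0^2|\theta'|\tau^\alpha d\tau .
\end{align*}
By \eqref{K}, the last integral is at most $C\e^{2\alpha-1}$ for $\theta=\eta K(\cdot,s)$. It is at most $Cs^{2\alpha-1}(\e+s)^{-1}$ for $\theta=\eta K_s(\cdot,s)$. It is bounded for $\bar k$ and for the remaining terms of $E$. In particular $[E_0]\pr m$ and $[E_1]\prec1$. By \eqref{split} and Fubini's theorem,
\begin{equation}\label{zsplit}
\zeta=[\eta K(\cdot,\rho)-\bar k]-\cS[E].
\end{equation}
So \eqref{freeze} gives \eqref{zb} for $a=0$. Derivatives in $x$ fall on $N$ only.

Taking $N$ to be a scalar Brownian motion in \eqref{zb}, and using \eqref{decay} for large $\tau$, we get $\Sigma_\e\pr m^2$. Finally, $\nabla_y\zeta(t,x,y)$ has the law of
\[
\int_0^{(t+2)/\e^2}\nabla k_\e(\tau,y)\,(\sigma^2+\e^2\sigma_1^2)^{1/2}(t-\e^2\tau,x)\,d\beta_0(\tau).
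\]
By \eqref{decay}, the range $\tau>\log^2\e$ contributes $\pr\e^j$ for every $j$. The last two assertions follow, because $\sigma$ and $\p_x^a\sigma^2$ are Lipschitz in $t$.
\end{proof}

We shall pass from moments to uniform bounds by the following \emph{net argument}. Suppose that a random field on a bounded subset of a Euclidean space has Lipschitz constant $\prec\e^{-C}$. Suppose also that its $L^p(\Omega)$ norms are uniformly $\prec\e^\gamma$ for every $p$. Then its supremum is $\prec\e^\gamma$. To see this, apply Markov's inequality on a net of polynomial cardinality and use the Borel--Cantelli lemma.

\begin{lemma}\label{lln}
Let $\mathbf X=(\p_x^a\nabla_y\zeta)_{|a|\le2}$. Let $H(z,y,X)$ depend on a parameter $z$ in a compact box. Assume that it is locally Lipschitz in $(z,X)$, with $|H|+|\p_zH|\le C(1+|X|)^2$ and $|\p_XH|\le C(1+|X|)$. Then, uniformly in $z$, $x$ and $-1\le s<t\le T$,
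\begin{equation}\label{LLN}
\int_s^t\!\!\int_{Y^*}\big[H(z,y,\mathbf X(t',x,y))-\E H(z,y,\mathbf X(t',x,y))\big]dy\,dt'\prec\e|t-s|^{1/2}.
\end{equation}
The same bound holds for the $L^p(\Omega)$ norms, even if a deterministic weight $w(t',y)$ with $|w|\le1$ is inserted.
\end{lemma}

\begin{proof}
Call the integral $I$, and let $\mathcal D$ be the Malliavin derivative. For $p\ge2$, the Gaussian Poincar\'e inequality \cite{Pi} gives $\|I\|_p\le C_p(\int\|\mathcal D_rI\|_p^2dr)^{1/2}$. By the chain rule,
\[
\|\mathcal D_rI\|_p\le C\int_{Y^*}\sup_{t'}\big\|1+|\mathbf X|\big\|_p\int_s^t\mathbf 1_{t'>r}\,\frac1\e\Big|\nabla k_\e\Big(\frac{t'-r}{\e^2},y\Big)\Big|dt'\,dy .
\]
By Young's convolution inequality and \eqref{L1}, the inner integral has $L^2(dr)$ norm at most $C_\kappa\e\rho^{-\kappa}|t-s|^{1/2}$. Now \eqref{zb} and \eqref{rule} give the moment bound. For $|t-s|\ge\e^4$, apply the net argument to $I/|t-s|^{1/2}$. For shorter intervals use the bound $I\prec\e^{-1}|t-s|$, which follows from \eqref{zb}.
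\end{proof}

\section{Homogenized macroscopic model}\label{s5}

Let $\chi=(\chi_j)$ be the classical correctors, defined by $\Delta\chi_j=0$ in $Y^*$, $\p_\nu\chi_j=-\nu_j$ on $\p S$ and $\int_{Y^*}\chi_j=0$. Put
\[
P(y)\xi=\xi+\nabla_y(\chi\cdot\xi),\qquad A=\fint_{Y^*}P=\fint_{Y^*}P^{\mathsf T}P,\qquad M=M_1+\ell M_2 .
\]
The matrix $A$ is positive definite. Define $c_\e$ and $\bar f$ by \eqref{ce}, \eqref{fbar} and \eqref{G}, and set $f_\e=f-c_\e$. By Lemma \ref{zeta}, $c_\e$ and its Lipschitz constant are $\prec\e^{1-q}$ on bounded sets.

Let $\bar f_\e$ be given by \eqref{fbar} with $G_\e$ in place of $G$. Since $q<2$, \eqref{vs} and \eqref{profile} show that the functions $\E|G_\e|^{q-1}$ are uniformly integrable on $Y^*$. By (H2) and Lemma \ref{Gl}, the integral in \eqref{fbar} therefore converges absolutely, and
\begin{equation}\label{fconv}
\bar f_\e\to\bar f\quad\text{locally uniformly.}
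\end{equation}
Moreover $\bar f$ satisfies \eqref{natural}. The second inequality in (H2) is used only here, to bound $\p_r\bar f$.

We first show that every smooth macroscopic test function can be lifted to the perforated domain.

\begin{prop}\label{test}
Almost surely the following holds for every $\varphi\in C^\infty(\R^{1+n})$. Put $\phi=\varphi+M$ and
\[
\bar R=\p_t\varphi-\dv(A\nabla\phi)+b\ell\phi-\bar f(t,x,\phi,\nabla\phi).
\]
For small $\e$ there are functions $\Phi_\e^\pm$ on $[0,T]\times D_\e$ which satisfy \eqref{reg} and $\|\Phi_\e^\pm-\phi\|_\infty\to0$. Their residuals for $F=f_\e$ obey
\[
\pm(R_0^\pm-\bar R)\ge-o(1)\quad\text{uniformly},\qquad\pm R_1^\pm\ge0 .
\]
\end{prop}

\begin{proof}
In Steps 1--3 we work outside \emph{all} periodic translates of $\e S$, and we evaluate functions of $(t,x,y)$ at $y=x/\e$. Except for $\dot N$, the data of $\cS$ are set to zero for $t<-1$. Call a pair \emph{negligible} if $R_0\pr\e^\gamma m$ and $R_1\prec\e^\gamma$ for some $\gamma>0$. Put
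\[
\mathcal Cv=\big(-2\e^{-1}\nabla_x\cdot\nabla_yv-\Delta_xv,\ \e^{-1}\nu\cdot\nabla_xv+bv\big).
\]
The chain rule gives, in the weak sense,
\begin{equation}\label{chain}
\cL v=\begin{cases}F-\langle F\rangle(1,\e)+\mathcal Cv&\text{if }v=\e^2\cS F,\\ \p_tv\,(1,\e)+\mathcal Cv&\text{if $v$ does not depend on }y.\end{cases}
\end{equation}
For bounded $r$ we have $|\p_rf_\e|\le C(|\xi|^2+\e^{-1})$ and $|\p_\xi f_\e|\le C(1+|\xi|)$. So if $\Phi$ and $w$ are uniformly bounded, $\nabla\Phi\pr m$ and $|w|/\e+|\nabla w|\le Z$, then
\begin{equation}\label{stab}
f_\e(\Phi+w,\nabla\Phi+\nabla w)-f_\e(\Phi,\nabla\Phi)\pr(m+Z)Z .
\end{equation}

\emph{Step 1: matching the noise.} Set
\begin{gather*}
\phi_\e=\varphi+M_1+\ell_\e N,\qquad\chi_\e=\cS(0,-\nu\cdot\nabla\phi_\e),\\
\Xi=\zeta+\chi_\e,\qquad\Phi^0=\phi_\e+\e\Xi .
\end{gather*}
Then $\phi_\e-\phi=O(\e)$ in $C^3_x$. By \eqref{freeze} and \eqref{zb},
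\begin{equation}\label{Xi}
\p_x^a\Xi\prec1,\qquad\p_x^a\nabla_y(\Xi-\zeta)\pr1,\qquad|a|\le2 .
\end{equation}
For $t\ge-1/2$, the function $\cS(0,-\nu_j)$ equals $\chi_j$ up to a constant of order $\e$ and an exponentially small term. So \eqref{freeze} also gives, for these $t$ and $|a|\le1$,
\begin{equation}\label{chi}
\p_x^a(\chi_\e-\chi\cdot\nabla\phi)\prec\e,\qquad\p_x^a\nabla_y(\chi_\e-\chi\cdot\nabla\phi)\pr\e .
\end{equation}
By \eqref{chain}, the white noise terms in $\cL\Phi^0$ add up to
\[
(\dot M_1+\ell_\e\dot N)(1,\e)+(0,\dot N)-\ell_\e\dot N(1,\e)=(\dot M_1,\dot M_2).
\]
The term $\e^{-1}\nu\cdot\nabla\phi_\e$ is cancelled by $\e\chi_\e$. By (H2) and \eqref{Xi}, the residual of $\Phi^0$ is therefore, up to a negligible pair with $\gamma=2-q$,
\begin{equation}\label{Rstar}
\begin{aligned}
R_0^*&=\p_t\varphi-\Delta\phi_\e-2\nabla_x\cdot\nabla_y\Xi-f_\e(t,x,\phi_\e,\nabla\phi_\e+\nabla_y\Xi),\\
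R_1^*&=\nu\cdot\nabla_x\Xi+b\phi_\e .
\end{aligned}
\end{equation}
Furthermore
\begin{equation}\label{Rb}
|R_0^*|+|\nabla_xR_0^*|\pr\e^{1-q}m,\qquad|R_1^*|+|\nabla_xR_1^*|\prec1 .
\end{equation}

\emph{Step 2: replacing the residual by its average.} Let
\[
\beta=\frac{2-q}4,\qquad h=\e^{2-2\beta},\qquad\Av X(t)=\frac1h\int_{t-h}^tX(s)\,ds .
\]
Let $\tilde R$ be the mollification of $R^*$ in $x$ at scale $\e$. By \eqref{Rb}, $R^*-\tilde R$ is negligible, and $\tilde R$, $\nabla_x\tilde R$ and $\e\nabla_x^2\tilde R$ obey the bounds in \eqref{Rb}. Define
\[
v=\e^2\cS\tilde R+\int_{t-h}^t\Big(1-\frac{t-s}h\Big)\langle\tilde R(s)\rangle\,ds .
\]
Then $\cL v=\tilde R-\Av\langle\tilde R\rangle(1,\e)+\mathcal Cv$. Since $h\e^{1-q}=\e^{1+2\beta}$, \eqref{freeze} gives
\[
|v|+|\nabla_xv|+\e|\nabla_x^2v|\prec\e^{1+2\beta},\qquad|\nabla_yv|+|\nabla_x\nabla_yv|\pr\e^{1+4\beta}.
\]
Thus $\mathcal Cv$ is negligible, and by \eqref{stab} so is the effect of $v$ on the nonlinearity. The residual of $\Phi^1=\Phi^0-v$ is therefore $(\Av\langle\tilde R\rangle)(1,\e)$ plus a negligible pair.

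\emph{Step 3: computing the average.} We claim that $\Av\langle R^*\rangle\to\bar R$ uniformly for $t\in[0,T]$. The same then holds for $\tilde R$, as $\bar R$ is continuous. The divergence theorem gives $\int_{\p S}\nu\cdot\nabla_x\Xi=\int_{Y^*}\nabla_x\cdot\nabla_y\Xi$. Hence
\begin{multline}\label{mean}
(1+\e\ell)\langle R^*\rangle=\p_t\varphi-\Delta\phi_\e+b\ell\phi_\e-\fint_{Y^*}\nabla_x\cdot\nabla_y\Xi\\
-\fint_{Y^*}f_\e(t,x,\phi_\e,\nabla\phi_\e+\nabla_y\Xi).
\end{multline}
By \eqref{chi}, $\Delta\phi_\e+\fint\nabla_x\cdot\nabla_y\chi_\e\to\dv(A\nabla\phi)$ uniformly. By Lemma \ref{lln}, $\Av\fint\nabla_x\cdot\nabla_y\zeta\prec\e h^{-1/2}=\e^\beta$.

In the last term of \eqref{mean}, at a time $s\in[t-h,t]$, replace the integrand by
\[
f_\e\big(t,x,\phi(t,x),P\nabla\phi(t,x)+\nabla_y\zeta(s,x,y)\big).
\]
By (H2) and \eqref{chi}, this changes the integral by $\prec\e^{1-q}h^{1/2}=\e^{3\beta}$. Lemma \ref{lln} is uniform in the parameter $z=(t,x,r,\xi)$, so it may be used at $r=\phi(t,x)$, $\xi=\nabla\phi(t,x)$. It replaces the average by its expectation at fixed $z$, with an error $\prec\e^\beta$. The coupling in Lemma \ref{zeta} then replaces $\nabla_y\zeta$ by $\sigma(t,x)G_\e$, with an error $\prec\e^{2-q}$. What remains is $\bar f_\e(t,x,\phi,\nabla\phi)$, and \eqref{fconv} proves the claim. Countably many boxes of parameters suffice, so the exceptional null set does not depend on $\varphi$.

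\emph{Step 4: the outer boundary.} Let $\theta_\e$ be a cutoff at scale $\e$ which vanishes near each translate of $\e S$ that does not belong to $S_\e$. Choose it equal to $1$ outside small neighbourhoods of these translates. The set $U=D\cap\{\theta_\e\ne1\}$ then lies within $C\e$ of $\p D$, and at distance at least $c\e$ from $S_\e$. Put
\[
\Phi^\flat=\phi_\e-\e\ell_\e[\eta],\qquad\Phi^2=\theta_\e\Phi^1+(1-\theta_\e)\Phi^\flat .
\]
We have $\p_t(\Phi^\flat-M_1)=\p_t\varphi-\e^{-1}\ell_\e[\eta']\prec\e^{-1}$. On $U\cap\operatorname{supp}\theta_\e$ we have $\Phi^1-\Phi^\flat\prec\e$ and $\nabla(\Phi^1-\Phi^\flat)\prec1$. So the residual of $\Phi^2$ is $\prec\e^{-1}$ in $U$.

From now on $\rho$ denotes the function $\theta_\e\rho(x/\e)+1-\theta_\e$ on $D_\e$, and $m$ is changed accordingly. We have shown that for some $\gamma\in(0,1)$ the residual of $\Phi^2$ satisfies
\begin{equation}\label{err}
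R_0=\bar R+o(1)+R',\qquad R'\pr\e^\gamma m+\e^{-1}\mathbf 1_U,\qquad R_1\prec\e^\gamma .
\end{equation}

Let $D'$ be the $\e$-neighbourhood of $D$. Solve $\e^2\Delta\Theta_0=\Theta_0$ in $D'\setminus\overline{S_\e}$, with $\Theta_0=1$ on $\p D'$ and $\p_\nu\Theta_0=0$ on $\p S_\e$. After dilation by $1/\e$ these domains are uniformly smooth. Hence $0<\Theta_0\le1$ and $\e|\nabla\Theta_0|\le C$, and so $\Theta_0\ge1/2$ within $c\e$ of $\p D'$. Harnack's inequality, in the interior and at the Neumann boundary, now gives $\e|\nabla\Theta_0|\le C\Theta_0$ everywhere and $\Theta_0\ge c$ on $U$.

Let $\kappa_0=\gamma/4$ and $\Theta=\Theta_0(1+c_0\rho^{1+\kappa_0})$. For small $c_0>0$, \eqref{rhok} gives $\e^2\Delta\Theta\ge c\rho^{\kappa_0-1}\Theta$. Also $\p_\nu\Theta=0$. Define
\[
w=-\e^{2+\gamma/2}(\rho+\rho^{1+\kappa_0})-\e^{3/4}\Theta,\qquad Z=\e^{1+\gamma/2}+\e^{-1/4}\Theta .
\]
Then $|w|/\e+|\nabla w|\le CZ$ and
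\[
-\Delta w\ge c\,\e^{-1}\rho^{\kappa_0-1}Z-C\e^{\gamma/2},\qquad\e^{-1}\p_\nu w+bw=\e^{\gamma/2}+O(\e^{3/4}).
\]
By \eqref{stab}, adding $\pm w$ changes the nonlinearity by $\pr\e^{-1/4}mZ$. By \eqref{rule}, both this change and $R'$ are $o(\e^{-1}\rho^{\kappa_0-1}Z)$ uniformly. So $\Phi_\e^\pm=\Phi^2\pm w$ satisfy the required inequalities. They satisfy \eqref{reg} with $a=1-\kappa_0$.
\end{proof}

Now assume the following about the counterterm.
\begin{itemize}
\item[(H3)] $c_\e-a_\e\to c$ locally uniformly, where $c(t,x,r)$ is locally Lipschitz in $r$ uniformly in $(t,x)$.
\end{itemize}
The basic choice is $a_\e=c_\e$ and $c=0$. With $L=\dv(A\nabla\cdot)$, the homogenized equation is
\begin{equation}\label{macro}
du=\big[Lu-b\ell u+\bar f(t,x,u,\nabla u)+c(t,x,u)\big]dt+g_1dW_1+\ell g_2dW_2
\end{equation}
in $D$, with $u=0$ on $\p D$ and $u(0)=u_0$. Write $\bar F=\bar f+c-b\ell r$.

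This equation can be solved path by path. The stochastic convolution equals
\[
e^{tL}M(t)+\int_0^tLe^{(t-s)L}\big(M(s)-M(t)\big)ds .
\]
For $\kappa<1/(2p_0)$, the space $C^1(\overline D)$ embeds in the domain of $(-L)^\kappa$ in $L^{p_0}$. So if $\alpha+\kappa>1/2$, the convolution lies in $C([0,T];W_0^{1,p_0})$ and depends continuously on $M\in C^\alpha([0,T];C^1(\overline D))$. By \eqref{natural}, $\bar F$ is locally Lipschitz from $W_0^{1,p_0}$ to $L^{p_0/2}$. Also
\begin{equation}\label{smooth}
\|e^{tL}\|_{L^{p_0/2}\to C^1(\overline D)}\le Ct^{-1/2-n/p_0},
\end{equation}
which is integrable. The contraction principle gives a unique maximal mild solution, continuous with values in $W_0^{1,p_0}(D)$. It depends continuously on the data on compact intervals of existence. Let $T^*$ be its blow-up time, with $T^*=\infty$ if it exists on all of $[0,T]$. We can now state the main result.

\begin{theorem}\label{main}{\rm(\textbf{Renormalized macroscopic model})}
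Assume {\rm(H1)--(H3)}, with $c_\e$ and $\bar f$ given by \eqref{ce}, \eqref{fbar} and \eqref{G}. Let $u$ solve \eqref{macro}. Almost surely, for every $T'\le T$ with $T'<T^*$, problem \eqref{micro} has a unique solution $u_\e$ on $[0,T']$ for all sufficiently small $\e$, and
\[
\|u_\e-u\|_{L^\infty((0,T')\times D_\e)}\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Fix a sample path and a small $\delta>0$. Choose $u_0'\in C_c^\infty(D)$ within $\delta^2$ of $u_0$ in $W^{1,p_0}$. Choose $M'$ smooth in time, with $M'(0)=0$, within $\delta^2$ of $M$ in $C^\alpha([0,T];C^2(\overline D))$. Let $\phi^\pm=\tilde u^\pm+M-M'\pm\delta$, where
\begin{gather*}
\p_t\tilde u^\pm=L\tilde u^\pm+L(M-M')+\p_tM'+\bar F(t,x,\phi^\pm,\nabla\phi^\pm)\pm\delta,\\
\tilde u^\pm|_{\p D}=0,\qquad\tilde u^\pm(0)=u_0' .
\end{gather*}
By continuous dependence, $\phi^\pm$ exist on $[0,T']$ for small $\delta$ and converge uniformly to $u$ as $\delta\to0$. We have $\pm\phi^\pm\ge\delta/2$ on $\p D$ and $\pm(\phi^\pm(0)-u_0)\ge\delta/2$. The functions $\varphi^\pm=\phi^\pm-M$ satisfy
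\begin{equation}\label{strict}
\p_t\varphi^\pm-L\phi^\pm-\bar F(t,x,\phi^\pm,\nabla\phi^\pm)=\pm\delta .
\end{equation}

By \eqref{smooth} and \eqref{strict}, the functions $\varphi^\pm$, $\nabla\varphi^\pm$ and $(\p_t-L)\varphi^\pm$ are continuous on $[0,T']\times\overline D$. We can approximate $\varphi^\pm$ by smooth functions so that all three converge uniformly. Indeed, multiplying by a partition of unity preserves the three continuity properties. Each piece can then be translated across the boundary of the cylinder and mollified, and both operations commute with $\p_t-L$. So we may assume that $\varphi^\pm\in C^\infty(\R^{1+n})$, at the price of errors smaller than $\delta/4$ in \eqref{strict} and in the boundary inequalities.

Apply Proposition \ref{test} to $\varphi^+$ with the upper sign and to $\varphi^-$ with the lower sign. By (H3), for small $\e$ we obtain a supersolution and a subsolution of \eqref{micro} which satisfy the hypotheses of Theorem \ref{wp}. Take $R=\|u\|_\infty+1$. The constant $\Lambda_R$ of $f-a_\e$ does not depend on $\e$ or $\delta$, so the uniqueness criterion holds if $\delta$ is small. Hence $u_\e$ exists and is unique, and
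\[
\limsup_{\e\to0}\|u_\e-u\|_\infty\le\max_\pm\|\phi^\pm-u\|_\infty .
\]
Let $\delta\to0$.
\end{proof}

\begin{remark}
If $f$ is affine in $\xi$, then $c_\e=0$ and $\bar f(t,x,r,\xi)=f(t,x,r,A\xi)$. This is why no counterterm is seen in the cases considered in \cite{WD}. For $f=|\xi|^q$ with $1<q\le2$, \eqref{profile} and the triangle inequality in $L^q$ give
\[
\e^{q-1}c_\e\longrightarrow\ell\,\sigma^q\,\E|\cN|^q\int_0^\infty\varsigma^q,
\]
where $\cN$ is standard normal.
\end{remark}

\begin{remark}
We have $T^*=\infty$ if $f$ and $c$ are globally Lipschitz in $(r,\xi)$. The same holds if $c=0$, $f$ does not depend on $\xi$, and $rf\le C(1+r^2)$, by the maximum principle for $u-M$. Thus $f=-|u|^pu$ is covered for every $p\ge0$, without the restriction $p\le2/(n-2)$ of \cite{WD}.
\end{remark}

\section{Homogenized macroscopic dynamics for further classes of systems}\label{s6}

We consider three more situations: quadratic growth, the model without counterterm, and rough data.

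\bigskip
\noindent\textbf{Case 1: Nonlinearity with a quadratic gradient term}
\medskip

Let the nonlinearity be $f+\xi\cdot B(t,x,r)\xi$, where $f$ satisfies (H2) and $B$ is a smooth symmetric matrix. Formula \eqref{ce} now gives the counterterm
\[
c_\e^B=c_\e+\sigma^2B:\bar\Sigma_\e,\qquad\bar\Sigma_\e=\fint_{Y^*}\Sigma_\e .
\]
Using \eqref{vs} and \eqref{profile} in tubular coordinates, and the Cauchy--Schwarz inequality for the cross terms, we find
\begin{equation}\label{conc}
\Big|\e\int_{Y^*}\Sigma_\e w-\frac12\int_{\p S}\nu\otimes\nu\,w\Big|\le C\e^{1/2}\|w\|_{C^1}.
\end{equation}
So the quadratic term acts as a flux through $\p S$, and it needs its own corrector. Let $\psi=(\psi^{ij})$ be the smooth solution with zero mean of
\[
\int_{Y^*}\nabla\psi^{ij}\cdot\nabla w=\frac12\int_{\p S}\nu_i\nu_j\Big(w-\fint_{Y^*}w\Big),\qquad w\in H^1(Y^*).
\]
Put $\Psi=\sigma^2B:\psi$ and $\mathfrak m=\frac12\sigma^2\,\nu\cdot B\nu$. Both are functions of $(t,x,r,y)$. Testing the equations for $\chi$ and $\Psi$ against each other gives
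\begin{equation}\label{recip}
\int_{Y^*}\nabla_y\Psi=-\int_{\p S}\mathfrak m\,\chi .
\end{equation}
The corresponding random objects are
\[
Q=\nabla_y\zeta\otimes\nabla_y\zeta-\sigma^2\bar\Sigma_\e,\qquad\psi_\e=\e\,\cS(Q,0).
\]
For $|a|\le2$ we have $\e\p_x^aQ\pr m$, and hence $\p_x^a\psi_\e\prec1$ and $\p_x^a\nabla_y\psi_\e\pr1$. We keep $\beta$, $h$ and $\Av$ from \S\ref{s5}.

\begin{lemma}\label{Ql}
{\rm(i)} If $\theta$ is slow, $|a|\le2$ and $-1\le s<t$, then
\[
\int_s^t\theta\int_{Y^*}\p_x^aQ\prec\e|t-s|^{1/2}.
\]
{\rm(ii)} For each $p<\infty$ there is $\gamma>0$ such that, for $t\ge-1/2$ and $|a|\le1$,
\[
\|\p_x^a(\psi_\e-\sigma^2\psi)\|_{W^{1,p}(Y^*)}\prec\e^\gamma .
\]
{\rm(iii)} For $t\ge0$, both $\Av\int_{Y^*}\nabla_y\zeta\otimes\nabla_y\psi_\e$ and $\Av\int_{Y^*}\e\zeta Q$ are $\prec\e^{\beta/2}$.
\end{lemma}

\begin{proof}
(i) Let $I(t)=\int_{-1}^t\int_{Y^*}\p_x^aQ$. By Lemma \ref{lln} and \eqref{cov},
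\[
I(t)-I(s)\prec\min\big(\e|t-s|^{1/2},\e^{-1}|t-s|\big).
\]
Thus $\|I\|_{C^{1/2+\kappa}}\prec\e^{1-4\kappa}$ for small $\kappa>0$. Young's inequality \cite{Yo} states that $|\int_s^t\theta\,dI|\le C\|\theta\|_{C^\alpha}\|I\|_{C^{\alpha'}}|t-s|^{\alpha'}$ if $\alpha+\alpha'>1$. This gives (i).

(ii) Put $W=\psi_\e-\sigma^2\psi$. Let $w\in C_c^\infty(Y^*)$ have zero mean, and let $\hat w=\int_0^\infty T_\e(\tau)w\,d\tau$. Then $-\Delta\hat w=w$, $\p_\nu\hat w=0$ and $\|\hat w\|_{C^1}\le C\|w\|_\infty$. By the symmetry of $T_\e$,
\[
\int_{Y^*}\psi_\e(t)w=\e\int_0^{(t+1)/\e^2}\!\!\int_{Y^*}Q(t-\e^2\tau)\,T_\e(\tau)w\,dy\,d\tau .
\]
Apply the weighted form of Lemma \ref{lln} on unit intervals of $\tau$ and sum by \eqref{decay}. This shows that the fluctuation of the integral is $\prec\e\|w\|_\infty$ in every $L^p(\Omega)$. By \eqref{cov}, its mean is $\e\sigma^2\int\Sigma_\e(\hat w-\fint\hat w)$, up to the same error. By \eqref{conc}, the mean is therefore $\sigma^2\int\psi w+O(\e^{1/2}\|w\|_\infty)$. So $\int Ww$ is $\prec\e^{1/2}\|w\|_\infty$ in every $L^p(\Omega)$.

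Let $\delta=\e^{1/(4n+4)}$. Take for $w$ a first derivative of a mollifier of radius $\delta$, centered at a point where $\rho\ge\delta^{1/6}$. By \eqref{cell}, $\int Ww$ is Lipschitz in $t$, $x$ and the center, with a constant $\prec\e^{-C}$. The net argument shows that the mollification of $\nabla_yW$ is $\prec\e^{1/4}$ at all these points. Interior parabolic estimates bound the local $C^{1/2}$ seminorm of $\nabla_yW$ by $\pr\rho^{-3/2}$. Hence $\nabla_yW\prec\delta^{1/4}$ on $\{\rho\ge\delta^{1/6}\}$.

Elsewhere we have $\nabla_yW\pr1$. Also $\int_{Y^*}W\prec\e$, because $\psi_\e$ has zero $\mu_\e$-mean. This proves (ii) for $a=0$. Interpolation with the bounds on $\nabla_x^2W$ gives the case $|a|=1$.

(iii) Let $X(t)$ be either of the two integrals over $Y^*$. It is an odd polynomial of degree three in the noise, and its moments are $\prec1$. Let $t_0=t-\e^{2-\beta}$, and define $X'(t)$ in the same way, but using only the increments of $N$ after $t_0$. Then $X'(t)$ is centered and independent of the increments before $t_0$.

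The part of $\zeta$ generated by the earlier increments decays exponentially in $(s-t_0)/\e^2$ for $s\ge t_0+3\e^2$, by \eqref{zsplit} and \eqref{S}. A second use of \eqref{S} shows that all moments of $X(t)-X'(t)$ are smaller than any power of $\e$. The same is then true of $\E X(t)\otimes X(s)$ for $s\le t_0$. Therefore $\E|\Av X|^2\prec\e^{2-\beta}/h=\e^\beta$. Gaussian hypercontractivity and the net argument complete the proof.
\end{proof}

We now repeat the proof of Proposition \ref{test} for the nonlinearity $f+\xi\cdot B\xi-c_\e^B$, which still satisfies \eqref{stab}. Let $B^\phi$ and $B^\phi_r$ denote $B$ and $\p_rB$ at $(t,x,\phi_\e)$. In Step 1 take
\begin{gather*}
\Xi=\zeta+\chi_\e+\Psi_\e+\Pi_\e,\\
\Psi_\e=\e\,\cS(B^\phi:Q,0),\qquad\Pi_\e=\frac1\e\int_{-1}^t\langle(B^\phi:Q,0)\rangle\,ds .
\end{gather*}
By Lemma \ref{Ql}(i), $\p_x^a\Pi_\e$ is slow for $|a|\le2$. So \eqref{Xi} remains true. Put $\xi_\e=\nabla\phi_\e+\nabla_y(\chi_\e+\Psi_\e)$, so that $\xi_\e\pr1$. By Taylor's formula, the renormalized quadratic term evaluated at $\Phi^0$ equals $B^\phi:Q+\mathcal Q$ up to an error $\pr\e m$, where
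\[
\mathcal Q=\e\,\Xi\,B_r^\phi:Q+2\xi_\e\cdot B^\phi\nabla_y\zeta+\xi_\e\cdot B^\phi\xi_\e .
\]
By \eqref{chain}, the two new correctors cancel $B^\phi:Q$. So \eqref{Rstar} holds with $\mathcal Q$ subtracted from $R_0^*$. Since $|\mathcal Q|+|\nabla_x\mathcal Q|\pr m$, the bounds \eqref{Rb} persist. Steps 2 and 4 are then unchanged.

It remains to redo Step 3. Evaluate $B$, $\Psi$ and $\mathfrak m$ at $r=\phi(t,x)$, and put $\hat\xi=P\nabla\phi+\nabla_y\Psi$. By \eqref{freeze} and Lemma \ref{Ql}(ii), $\Psi_\e-\Psi$ and its total $x$-gradient are bounded by a positive power of $\e$ in each $W^{1,p}(Y^*)$, and hence also uniformly. The terms behave as follows.

\begin{enumerate}
\item We have $m^{q-1}\le\rho^{1-q}\in L^{p'}(Y^*)$ for some $p'>1$. So $\xi_\e$ may be replaced by $\hat\xi$ inside $f_\e$. The argument of Step 3 then gives \eqref{fbar} with $\hat\xi$ in place of $P\xi$.
\item The integral $\fint\xi_\e\cdot B^\phi\xi_\e$ converges to $\fint\hat\xi\cdot B\hat\xi$.
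\item In $\Av\fint\xi_\e\cdot B^\phi\nabla_y\zeta$, replace $\xi_\e$ by $P\nabla\phi+\nabla_y(B:\psi_\e)$ and freeze the slow factors. The error is $\prec h^{1/2}$. The result tends to zero by Lemmas \ref{lln} and \ref{Ql}(iii).
\item In $\Av\fint\e\,\Xi\,B_r^\phi:Q$, the contributions of $\zeta$ and $\Pi_\e$ tend to zero by parts (iii) and (i) of Lemma \ref{Ql}. Since $\int\e|Q|\prec1$, we may replace $\chi_\e+\Psi_\e$ by $\chi\cdot\nabla\phi+\Psi$, which has zero mean, and freeze the slow factors. By Lemma \ref{lln}, \eqref{cov} and \eqref{conc}, the limit is
\[
\frac1{|Y^*|}\int_{\p S}\p_r\mathfrak m\,(\chi\cdot\nabla\phi+\Psi).
\]
\item By \eqref{recip}, the new term $\fint\nabla_x\cdot\nabla_y\Psi_\e$ in \eqref{mean} tends to
\[
-\frac1{|Y^*|}\int_{\p S}\chi\cdot(\nabla_x\mathfrak m+\p_r\mathfrak m\,\nabla\phi).
\]
\end{enumerate}
All these limits are uniform, and the terms with $\nabla\phi$ in (4) and (5) cancel. Hence Proposition \ref{test} holds with $\bar f$ replaced by
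\begin{equation}\label{fB}
\begin{aligned}
\bar f^B(z,\xi)={}&f(z,0)+\fint_{Y^*}\Big\{\E\big[f(z,\hat\xi+\sigma G)-f(z,\sigma G)\big]+\hat\xi\cdot B\hat\xi\Big\}dy\\
&+\frac1{|Y^*|}\int_{\p S}\big(\Psi\,\p_r\mathfrak m-\chi\cdot\nabla_x\mathfrak m\big),\qquad\hat\xi=P\xi+\nabla_y\Psi,
\end{aligned}
\end{equation}
where $z=(t,x,r)$. This function satisfies \eqref{natural}, so the proof of Theorem \ref{main} applies without change. We have proved the following.

\begin{theorem}\label{quad}{\rm(\textbf{Quadratic growth})}
Assume {\rm(H1)} and {\rm(H2)}, and let $B(t,x,r)$ be smooth and symmetric. Then Theorem \ref{main} holds for the nonlinearity $f+\nabla u\cdot B(t,x,u)\nabla u$, with $c_\e^B$ in place of $c_\e$ in {\rm(H3)}, and with \eqref{fB} in place of $\bar f$ in \eqref{macro}.
\end{theorem}

\begin{remark}
For the nonlinearity $|\nabla u|^2$, the energy identity for $k_\e$ gives exactly $c_\e^B=\frac12\ell\sigma^2(\e^{-1}-\ell_\e)$. If $\sigma>0$ is constant, then $\bar f^B=\xi\cdot A\xi+\fint|\nabla_y\Psi|^2$. The last term is positive, so formula \eqref{fbar} does not extend to $q=2$.
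\end{remark}

\bigskip
\noindent\textbf{Case 2: Lipschitz nonlinearity without counterterm}
\medskip

Let $f=f(r,\xi)$ be globally Lipschitz and let $a_\e=0$. Then \eqref{micro} has a unique variational solution on $[0,T]$. Variational sub- and supersolutions can be compared by testing with the positive part of their difference. Define
\begin{gather*}
e(z)=\frac1{2|Y^*|}\int_{\p S}\big[f(0,z\nu)+f(0,-z\nu)-2f(0,0)\big],\\
J_\e=\frac{\sqrt2}\pi\int_1^{1/\e}\frac{e(z)}{z^2}\,dz .
\end{gather*}
The function $e$ is Lipschitz and $e(0)=0$. By \eqref{profile}, for small $\delta$ the set $\{\rho<\delta\}$ contributes to $c_\e$ the amount
\[
\int_0^\delta\E\,e\big(\sigma|\cN|\e^{-1}\varsigma(s/\e)\big)ds+O\big(\delta^{1/2}(1+|r|)\big).
\]
Split the integral at $s=j\e$, where $1\le j<\delta/\e$, and put $X=\sigma|\cN|/\sqrt\pi$. By \eqref{vs} the integral equals
\begin{equation}\label{layer}
\int_0^j\e\,\E\,e\big(\sigma|\cN|\varsigma(z)/\e\big)dz+\E\Big[X\int_{X/\delta}^{X/(j\e)}\frac{e(z)}{z^2}dz\Big]+O(1/j).
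\end{equation}
Take $j=1$ and fix $\delta$. Since $|e(z)|\le Cz$ and $\E X=\sqrt2\sigma/\pi$, we obtain
\begin{equation}\label{cJ}
|c_\e(t,x,r)-\sigma(t,x)J_\e|\le C_1(1+|r|).
\end{equation}

Suppose next that the improper integral $\int_1^\infty e(z)z^{-2}dz$ converges. Then $e(z)/z\to0$, because this quotient is Lipschitz in $\log z$. So the first term in \eqref{layer} tends to zero for fixed $j$. The second is small with $\delta$, uniformly in $\e$, $j$ and $(t,x)$. On $\{\rho\ge\delta\}$ we use Lemma \ref{Gl}. It follows that $c_\e$ converges locally uniformly. Its Lipschitz constant in $r$ is bounded, so (H3) holds with $a_\e=0$.

\begin{theorem}\label{lip}{\rm(\textbf{The model without counterterm})}
Assume {\rm(H1)}. Let $f(r,\xi)$ be globally Lipschitz, $a_\e=0$ and $\sigma\not\equiv0$. The following hold almost surely.
\begin{enumerate}
\item[(i)] $\limsup_{\e\to0}\|u_\e\|_\infty<\infty$ if and only if $J_\e$ is bounded.
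\item[(ii)] If $J_\e\to\pm\infty$, then $u_\e\to\pm\infty$ uniformly on compact subsets of $(t_0,T]\times D$, where $t_0=\inf\{t\geq0:\sigma(t,\cdot)\not\equiv0\text{ in }D\}$.
\item[(iii)] If $\int_1^\infty e(z)z^{-2}dz$ converges, then $u_\e$ converges uniformly to the solution of \eqref{macro} with
\[
\bar f+c=\lim_{\delta\to0}\frac1{|Y^*|}\int_{\{\rho>\delta\}}\E f\big(r,P(y)\xi+\sigma G(y)\big)dy .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (iii) follows from the preceding discussion and Theorem \ref{main}. For $j\in\R$ let $u_\e^j$ solve \eqref{micro} with the counterterm $c_\e-j\sigma+C_1(1+|r|)$. By Theorem \ref{main}, $u_\e^j$ converges uniformly to the global solution $u^j$ of \eqref{macro} with $c=j\sigma-C_1(1+|r|)$. By \eqref{cJ} and comparison, $u_\e\ge u_\e^j$ whenever $J_\e\ge j$. There is a symmetric upper bound. So $u_\e$ stays bounded if $J_\e$ does.

For $j>0$, comparison in the limit equation gives $u^j-u^0\ge jw$, where
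\[
\p_tw=Lw-C(|w|+|\nabla w|)+\sigma
\]
with zero initial and boundary data, and $C$ does not depend on $j$. By the strong maximum principle, $w>0$ in $(t_0,T]\times D$. Letting $j\to\infty$ proves (ii) with the upper sign, and the lower sign is symmetric. Applying (ii) to subsequences completes (i).
\end{proof}

For example, $f=|\nabla u|$ gives $J_\e=\frac{\sqrt2\,\ell}\pi\log\frac1\e$, and the solutions diverge. Part (iii) applies whenever $f(0,\cdot)$ is bounded or odd.

\bigskip
\noindent\textbf{Case 3: Rough data}
\medskip

Finally, let $f$ satisfy (H2) and be globally Lipschitz in $(r,\xi)$, and take $a_\e=c_\e$. Add a force $f_1\in L^2((0,T)\times D)$ to the bulk equation in \eqref{micro} and to \eqref{macro}. Replace (H1) by the following hypothesis.
\begin{itemize}
\item[(H1$'$)] $u_0\in L^2(D)$, and the initial boundary value $v_\e$ satisfies $\e\|v_\e\|_{L^2(\p S_\e)}\to0$. Moreover $(g_{1j})\in L^2(0,T;\ell^2(L^2(D)))$. Either $g_2$ is as in (H1), or $f$ does not depend on $\xi$ and $(g_{2j})\in L^2(0,T;\ell^2(H^1(D)))$.
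\end{itemize}
Some regularity of $g_2$ is needed in any case, since its trace appears in the model.

The Lipschitz constant of $f_\e$ in $(r,\xi)$ does not depend on $\e$. Consider two solutions with the same $g_2$. By It\^o's formula in $L^2(\mu^\e)$, \eqref{trace} and Gronwall's lemma, their distance in $L^2(\Omega\times(0,T)\times D_\e)$ is at most $C$ times the distance between their data $(u_0,\e v_\e,f_1,g_1)$ in the norms above. The constant $C$ is independent of $\e$.

Now suppose that $f$ does not depend on $\xi$, so that $c_\e=0$, and change $(g_{2j})$ by $(\tilde g_j)$. By \eqref{trace}, the functional $w\mapsto\e\int_{\p S_\e}\tilde g_jw$ has norm at most $C\e^{1/2}\|\tilde g_j\|_{L^2(\p S_\e)}$ on $V$. Let $z$ be the stochastic convolution driven by the change. By It\^o's isometry and the spectral theorem,
\begin{align*}
\E\int_0^T\|z\|^2_{L^2(\mu^\e)}dt&\le C\sum_j\int_0^T\e\|\tilde g_j\|^2_{L^2(\p S_\e)}dt\\
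&\le C\sum_j\int_0^T\|\tilde g_j\|^2_{H^1(D)}dt .
\end{align*}
Gronwall's lemma transfers this bound to the difference of the two solutions. The same stability estimates hold for \eqref{macro}. We can therefore approximate the data by smooth ones and apply Theorem \ref{main}, which gives the following result.

\begin{theorem}\label{rough}{\rm(\textbf{Rough data})}
In the setting of Case 3, the variational solutions satisfy $\|u_\e-u\|_{L^2((0,T)\times D_\e)}\to0$ in probability as $\e\to0$.
\end{theorem}

\begin{remark}
Let $f=0$. The extension of $u_\e$ by zero then converges in probability, for the weak topology of $L^2((0,T)\times D)$, to $U=\vartheta u$. This function solves
\[
dU=\big[\dv(A\nabla U)-b\lambda\vartheta^{-1}U+\vartheta f_1\big]dt+\vartheta g_1dW_1+\lambda g_2dW_2,\qquad U(0)=\vartheta u_0 .
\]
This is the setting of \cite[Theorem 5.1]{WD}. The force and the noise terms agree with those found there. The diffusion term, the coefficient of $b$ and the initial value printed there should be replaced by the ones above. The zero extensions cannot converge strongly unless $u=0$.
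\end{remark}

\end{document}
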